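\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\ccL}{\mathbf{c}_{\mathrm L}}
\newcommand{\ccM}{\mathbf{c}_{\mathrm M}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
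\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\im}{Im}

\title{A short proof of conditional independence for\\ Liouville quantum gravity cut by mismatched SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Gwynne showed that an SLE$_\kappa$ curve, or a general local set, cuts a $\gamma$-Liouville quantum gravity disk decorated by imaginary geometry fields into conditionally independent pieces, provided that the central charges add up to 26.

We give a short proof of this theorem for the full range of parameters. We draw one auxiliary SLE$_{\gamma^2}$ curve, whose two sides are independent by conformal welding, and then remove it using Bayes' rule. The correction caused by removing the curve cancels the correction caused by adding the fields. The argument needs no mating-of-trees encoding, no planar maps and no regularized determinants.
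\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\textbf{Schramm--Loewner evolution} (SLE$_\kappa$, $\kappa>0$) is the basic model of a conformally invariant random curve. \textbf{Liouville quantum gravity} ($\gamma$-LQG, $\gamma\in(0,2)$) is the basic model of a random surface. Each has a \textbf{central charge}:
\[
\cc(\kappa)=1-6\Big(\frac{2}{\sqrt\kappa}-\frac{\sqrt\kappa}{2}\Big)^2,\qquad \ccL=1+6Q^2,\quad\text{where } Q=\frac2\gamma+\frac\gamma2 .
\]
The parameters are \textbf{matched} if $\cc(\kappa)$ equals $\ccM:=26-\ccL$, that is, if $\kappa\in\{\gamma^2,16/\gamma^2\}$. In that case Sheffield's quantum zipper \cite{She} and its extensions \cite{DMS,AHS} show that an independent SLE cuts a suitable LQG surface into pieces which are independent given their boundary lengths.

Confirming a conjecture of Sheffield, Ang and Gwynne \cite{AG} found what survives for \textbf{mismatched} parameters. One adds independent imaginary geometry fields to bring the total central charge to 26. The pieces are then independent given an infinitesimal neighborhood of the cut, viewed modulo conformal maps. Their proof divides the surface into cells along a space-filling SLE and computes the joint law of the cells from the mating-of-trees theorem. It then factorizes the resulting sum over planar maps by a winding argument, and incorporates the remaining fields through Dub\'edat's formulas for zeta-regularized determinants \cite{Dub}.

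In this paper we obtain the same theorem by computing one conditional law in two ways. Like \cite{AG}, we start from a result about the matched case. Ours is the welding of two LQG disks along a single SLE$_{\gamma^2}$ curve \cite{AHS}. Our other inputs are standard facts, listed in Section~\ref{sec-prelim}. No result of \cite{AG} is used.

\subsection{LQG surfaces decorated by imaginary geometry fields}

We work in the upper half-plane. We set $\partial\bbH=\R\cup\{\infty\}$, so that $\ol\bbH$ is a closed disk. Let $\Phi$ be the field of a \textbf{unit boundary length LQG disk} \cite{DMS}, embedded so that its marked boundary point is $\infty$ and the arcs $[0,1]$ and $[1,\infty]$ each have LQG length $1/4$. Write $\mu_\Phi$ for its area measure and $\cB_r(S)$ for the open $r$-neighborhood of $S$ in its LQG metric. We also allow the \textbf{pointed case}, where the law of $\Phi$ is weighted by $\mu_\Phi(\bbH)/\E[\mu_\Phi(\bbH)]$ and a point $z_0$ is sampled from $\mu_\Phi/\mu_\Phi(\bbH)$. We then regard $z_0$ as part of $\Phi$.

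Let $n\ge0$ and $\cc_i=1-6\chi_i^2$ with $\chi_i\ge 0$ for $i=1,\dots,n$. The \textbf{imaginary geometry fields} $\Psi=(\Psi_1,\dots,\Psi_n)$ are independent zero-boundary Gaussian free fields (GFFs) on $\bbH$, independent of $\Phi$. Put $X=(\Phi,\Psi)$. A conformal map $f$ acts by
\begin{equation}\label{eq-coord}
f^*\Phi=\Phi\circ f+Q\log|f'|,\qquad f^*\Psi_i=\Psi_i\circ f-\chi_i\arg f' .
\end{equation}
For open $U$, the \textbf{decorated surface} $(U,X)/{\sim}$ is the pair $(U,X|_U)$ modulo this action. Following \cite{AG}, we only allow maps which extend to a homeomorphism of the ambient sphere. The surfaces we condition on will have the following form.

\begin{defn}
A \textbf{collar} is a connected, relatively open set $W\subset\ol\bbH$ which contains $\partial\bbH$. We write $\cE(W)$ for the set of conformal injections $f:W\to\ol\bbH$ which map $\partial\bbH$ onto itself and fix $0,1,\infty$. For such $f$ we take $\arg f'=0$ on $\R$.
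\end{defn}

In Section~\ref{sec-collars} we choose for each collar a \textbf{chart} $\phi_W\in\cE(W)$ such that
\begin{equation}\label{eq-chart}
\phi_{f(W)}\circ f=\phi_W\qquad\text{for all } f\in\cE(W).
\end{equation}
We write $[W,X,K,\dots]$ for the image under $\phi_W$ of $W$ and of the restrictions to $W$ of the listed fields, sets and curves. Two configurations give the same value exactly when they are related by an element of $\cE(W)$, and this element is then unique.

\subsection{Main results}

Let $K\subset\ol\bbH$ be a random compact set such that $K\cup\partial\bbH$ is connected. In the pointed case assume that $z_0\in K$. Define
\begin{equation}\label{eq-F}
N_\eps=\cB_\eps(K\cup\partial\bbH),\qquad \cN_\eps=[N_\eps,X,K],\qquad \cF=\bigcap_{\eps>0}\sigma(\cN_\eps).
\end{equation}
This is the $\sigma$-algebra of \cite{AG}; see Remark~\ref{rem-same}. Enumerate the components $U_1,U_2,\dots$ of $\bbH\setminus K$ in any $\cF$-measurable way. By this we mean that $\cN_\eps$ determines $\phi_{N_\eps}(U_j\cap N_\eps)$ for all $j$ and $\eps$. The first result is \cite[Theorem 1.9]{AG}.

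\begin{thm}\label{thm-sle}
Let $\kappa>0$ and $\rho_L,\rho_R>-2$ with $\rho_L+\rho_R\in\{-2,\kappa-6\}$. In the unpointed case, let $K$ be the trace of an $\SLE_\kappa(\rho_L;\rho_R)$ which joins $0$ and $\infty$ in either direction, has its force points next to its starting point, and is independent of $X$. If $\ccL+\cc(\kappa)+\sum_i\cc_i=26$, then the surfaces $(U_j,X)/{\sim}$ are conditionally independent given $\cF$.
\end{thm}

The second result allows $K$ to depend on the fields.

\begin{defn}\label{def-local}
The set $K$ is \textbf{intrinsically local} if the following holds for every random collar $V$ which is conditionally independent of $(\Psi,K)$ given $\Phi$. The conditional law of $\phi_V(K)$ given $(X,V)$, restricted to the event $\{K\subset V\}$, is a function of $[V,X]$.
\end{defn}

\begin{thm}\label{thm-local}
In the pointed or unpointed case, suppose that $K$ is intrinsically local and that $\ccL+\sum_i\cc_i=26$. Then the surfaces $(U_j,X)/{\sim}$ are conditionally independent given $\cF$.
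\end{thm}

We check in Lemma~\ref{lem-AG} that every LQG-IG local set in the sense of \cite{AG} is intrinsically local. Hence Theorem~\ref{thm-local} contains the general results \cite[Theorems 3.3 and 3.19]{AG}, from which the other cutting theorems of that paper are deduced there.

\subsection{Main ideas of the proof}

Divide the holes of a collar into a left group and a right group, and consider all ways of filling them with Riemann surfaces.

\medskip\noindent\textbf{Step 1.} The law of an imaginary geometry field in the collar depends on the fillings through a left factor, a right factor, and one number $Z^{\cc}$ which couples the two sides. Here $\cc$ is the central charge of the field, and we call $Z$ the \textbf{anomaly}. The same holds for the law of an SLE which stays in the collar and separates the two groups. We never compute $Z$. Its existence follows from the Markov property of the GFF, and the exponent is fixed by rotating pairs of fields and by the locality of SLE$_6$.

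\medskip\noindent\textbf{Step 2.} Draw an independent SLE$_{\gamma^2}$-type curve $\eta$. Its two sides are independent given its length. Revealing $\Psi$ and $K$ in a collar containing $\eta$ couples them through $Z^{\cc}$, where $\cc$ is the total central charge of $\Psi$ and $K$.

\medskip\noindent\textbf{Step 3.} With positive probability $\eta$ stays in $N_\eps$ and separates the holes in $U_j$ from the other holes. The likelihood of such a curve couples the two sides through $Z^{\ccM}$. By Bayes' rule, the coupling before $\eta$ was drawn must have been $Z^{\cc-\ccM}=Z^{\ccL+\cc-26}$.

\medskip
The statements in Step 1 are essentially known. For SLE they go back to conformal restriction \cite{LSW03}, and for fields to Dub\'edat \cite{Dub}, whose computation is presented in \cite[Appendix C]{AG}. We give a short proof of the form we need. The idea of rotating fields comes from \cite[Proposition 1.17]{AG}. Covering $K$ by an independently sampled set is also done in \cite{AG}, following the treatment of local sets in \cite{SS}. The factor $Z^{-26}$ plays the role of the ghost determinant of string theory, which Baverez and Jego \cite{BJ} relate to conformal welding by a different method. What is new here is the use of the auxiliary curve in Steps 2 and 3.

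\section{Preliminaries}\label{sec-prelim}

All random variables take values in standard Borel spaces, and all choices and Radon--Nikodym derivatives are taken to be jointly measurable in their parameters. We say that $Y$ \textbf{determines} $Y'$ if, outside a null event, two outcomes with the same $Y$ have the same $Y'$. Then $Y'$ is a.s.\ a measurable function of $Y$.

\subsection{Collars, charts and fillings}\label{sec-collars}

\textbf{Charts.} Consider the conformal injections $p:W\to\ol\bbH$ which preserve $\partial\bbH$ and have an expansion $p(z)=z+b_1z^{-1}+b_2z^{-2}+\cdots$ at $\infty$. By reflection they are normalized univalent functions, so they form a compact family. Hence exactly one of them maximizes $(b_1,b_2,\dots)$ lexicographically. Let $\phi_W$ be this map followed by the affine map sending $p(0),p(1)$ to $0,1$. The lexicographic order compares the values $p(x)$ for large real $x$. It is therefore preserved by precomposing with $f\in\cE(W)$ and renormalizing, which gives \eqref{eq-chart}.

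\medskip\noindent\textbf{Cores.} A \textbf{split collar} is a collar $W$ with a partition of $\bbH\setminus W$ into two compact sets $A_L$ and $A_R$, possibly empty. A \textbf{core} of $W$ is a collar $W_0$ with $\ol{W_0}\subset W$ whose complement is a finite disjoint union of smooth closed disks, each meeting exactly one of $A_L,A_R$. We write $B_L\supset A_L$ and $B_R\supset A_R$ for the two unions of disks. For a collar with no given split, take $A_R=\emptyset$. Every compact subset of $W$ lies in a core.

By the Schoenflies theorem, the restriction of $f\in\cE(W)$ to a core extends to an orientation-preserving homeomorphism of $\ol\bbH$. In particular $f$ preserves the turning number of smooth simple loops, so $\arg f'$ is single-valued. Also, $f(W)$ inherits a split $(A_L^f,A_R^f)$, and the following two properties of a compact set $K\subset W$ are preserved by $f$.
\begin{itemize}
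\item $K$ \textbf{separates} if no component of $\bbH\setminus K$ meets both $A_L$ and $A_R$.
\item $K$ \textbf{isolates} if it separates and exactly one component of $\bbH\setminus K$ meets $A_L$.
\end{itemize}

\begin{remark}\label{rem-same}
A M\"obius map takes the fields of \cite{AG}, which live on the unit disk, to ours. There, $\cF$ is defined using $(N_\eps,X,K,\infty)/{\sim}$ instead of $\cN_\eps$. An equivalence between two such surfaces preserves LQG boundary length, so it belongs to $\cE(N_\eps)$; the zero boundary values of $\Psi$ fix the branch of $\chi_i\arg f'$. Conversely, the restriction of an element of $\cE(N_\eps)$ to $N_{\eps/2}$ extends to a homeomorphism. So the two families of $\sigma$-algebras interlace, and their intersections agree up to null sets.
\end{remark}

\noindent\textbf{Fillings.} Two maps $f,g\in\cE(W)$ \textbf{have the same left filling} if $g\circ f^{-1}$ extends to a conformal map from $f(W)\cup A_L^f$ onto $g(W)\cup A_L^g$, and similarly on the right. Gluing $f(W)\cup A_L^f$ to $W\cup A_R$ along $W$ produces a closed disk. By uniformization, there is thus a unique $f_L\in\cE(W)$ with the left filling of $f$ and the right filling of the identity. Define $f_R$ symmetrically. The pair $(f_L,f_R)$ determines $f$.

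For a random split collar $N$, the \textbf{$X$-fillings} of $N$ are
\[
Y_L=[N\cup A_L,X,N],\qquad Y_R=[N\cup A_R,X,N].
\]
The \textbf{$\Phi$-fillings} are defined with $\Phi$ in place of $X$. If $f=\phi_N^{-1}\in\cE(\phi_N(N))$, then the left filling of either kind determines $f_L$, and the right filling determines $f_R$.

\subsection{The LQG disk and conformal welding}

\begin{enumerate}
\item[(L1)] The measure $\mu_\Phi$ is finite and charges every open set. The LQG metric is a length metric inducing the usual topology of $\ol\bbH$. Area, boundary length and the LQG lengths of paths are locally determined by the field and are preserved by \eqref{eq-coord} \cite{DS,GM,HM}. As in \cite{AG}, we regard them as functions of the LQG surface; see \cite{SW,Dev} for covariance under all conformal maps at once.
\item[(L2)] In the unpointed case, let $\eta$ be an $\SLE_{\gamma^2}(-1;-1)$ from $0$ to $\infty$, independent of $\Phi$. The LQG surfaces to its left and right induce the same length measure on $\eta$, and they are conditionally independent given the total length of $\eta$. This is \cite[Theorem 2.2]{AHS} with weights $W_1=W_2=1$ and boundary lengths $\ell=\ell'=1/2$. For $\gamma>\sqrt2$ each of the two surfaces is an ordered chain of disks.
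\item[(L3)] This curve a.s.\ has zero LQG area and is conformally removable: a homeomorphism on an open subset of $\bbH$ which is conformal off $\eta$ is conformal \cite{RS,JS}; see \cite[Section 3.5]{DMS}.
\end{enumerate}

\subsection{SLE and imaginary geometry}

In this subsection and in Section~\ref{sec-anomaly}, $\Psi$ denotes a single zero-boundary GFF on $\bbH$, which transforms as in \eqref{eq-coord} with a parameter $\chi\ge0$. Curves are taken modulo increasing reparametrization. An \textbf{IG curve} is an $\SLE_\kappa(\rho_L;\rho_R)$ with $\rho_L,\rho_R>-2$ which runs either from $0$ to $\infty$ with $\rho_L+\rho_R=-2$, or from $\infty$ to $0$ with $\rho_L+\rho_R=\kappa-6$. For $\chi=|2/\sqrt\kappa-\sqrt\kappa/2|$, such a curve $\eta$ can be realized as a flow line, level line or counterflow line of $\Psi$ plus a constant. We recall the properties of this coupling from \cite{MS}, and from \cite{SS,WW} when $\kappa=4$.

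\begin{enumerate}
\item[(I1)] Given $\eta$, the restrictions of $\Psi$ to the components $U$ of $\bbH\setminus\eta$ are $\Psi_U+\mathfrak h_\eta$, where the $\Psi_U$ are independent zero-boundary GFFs and $\mathfrak h_\eta$ is harmonic. The boundary values of $\mathfrak h_\eta$ are zero on $\partial\bbH$ and a constant plus $\chi$ times the winding on each side of $\eta$; they transform by \eqref{eq-coord} \cite[Theorem 1.1]{MS}.

There are two kinds of components. If $U$ lies between $\eta$ and an arc of $\partial\bbH$, as it always does for $\kappa\le4$, then $\mathfrak h_\eta|_U$ is determined by the set $U$. Otherwise $U$ is enclosed by one side of $\eta$, and $\mathfrak h_\eta|_U=t-\chi\arg\varphi'$. Here $t$ is a constant and $\varphi:U\to\bbH$ is a conformal map sending the point where $\eta$ closes $U$ to $\infty$.

\item[(I2)] The curve is a local, conformally covariant function of the field. That is, for each core $W_0$ of a collar $W$ there is a measurable map $\Gamma$ with the following property. For each $f\in\cE(W)$, a.s.\ $\Gamma((f^*\Psi)|_{W_0})$ equals $f^{-1}(\eta)$ if $\eta\subset f(W_0)$, and equals a cemetery value otherwise. This is the usual combination of local absolute continuity \cite[Proposition 3.4]{MS} with the fact that the boundary values along the growing curve characterize it \cite[Theorems 1.2 and 2.4]{MS}.
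\end{enumerate}
We also need two facts about SLE alone.
\begin{enumerate}
\item[(I3)] If $\eta$ is an SLE$_6$ from $\infty$ to $0$, the law of $f^{-1}(\eta)$ restricted to curves in $W_0$ does not depend on $f\in\cE(W)$. This is the locality property \cite{LSW01}, \cite[Section 6.3]{Law}, reapplied at each of the finitely many times when the curve disconnects a hole of $W_0$ from its target.
\item[(I4)] If $\rho_L,\rho_R>\max(-2,\kappa/2-4)$, then with positive probability $\SLE_\kappa(\rho_L;\rho_R)$ is within any prescribed distance of a given simple path joining its endpoints \cite[Lemma A.1]{GMQ}. In particular, for any core, it has positive probability to stay in $W_0$ with $B_L$ on its left and $B_R$ on its right.
\end{enumerate}

\subsection{Two rules for conditioning}

Let $\cG$ and $Y=(Y_L,Y_R)$ be random variables, and let $w$ be a positive function of $(\cG,Y)$. We say that $Y$ has \textbf{interaction} $w$ given $\cG$ if its conditional law a.s.\ has the form $w\cdot(m_L\otimes m_R)$ for some $\sigma$-finite measures $m_L,m_R$ depending on $\cG$. We also use this language on events determined by $\cG$. Interaction $1$ means conditional independence, and $w$ only matters up to factors $a(\cG,Y_L)\,b(\cG,Y_R)$.

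\begin{lemma}\label{lem-rules}
\begin{enumerate}
\item[(i)] If $Y$ has interaction $w$ given $\cG$, this remains true after adjoining to $\cG$ a function of $(\cG,Y_L)$ and a function of $(\cG,Y_R)$.
\item[(ii)] Let $\xi$ be a random variable and $E$ an event determined by $(\cG,\xi)$. Suppose that the conditional law of $\xi$ given $(\cG,Y)$, restricted to $E$, is
\[
w'(Y)\,a(Y_L,\xi)\,b(Y_R,\xi)\,M(d\xi),
\]
where the positive functions $w',a,b$ and the measure $M$ may depend on $\cG$. If $Y$ has interaction $w$ given $\cG$, then on $E$ it has interaction $ww'$ given $(\cG,\xi)$. The converse holds on the event $\{\mathbb P[E\mid\cG]>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), absorb densities into $w$ so that $m_L$ and $m_R$ are probability measures. Under $m_L\otimes m_R$ the additional conditioning preserves independence, and weighting a law by $w$ weights its conditional laws by $w$. For (ii), Bayes' rule says that on $E$ the law of $Y$ given $(\cG,\xi)$ is proportional to $w'ab$ times its law given $\cG$. Since $w'ab>0$, this relation can be inverted.
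\end{proof}

\section{Proofs of main theorems}

In Section~\ref{sec-statement} we state the properties of the anomaly, leaving their proof to Section~\ref{sec-anomaly}. Section~\ref{sec-main} contains the main argument. In Section~\ref{sec-examples} we compare Definition~\ref{def-local} with the local sets of \cite{AG}.

\subsection{The anomaly}\label{sec-statement}

\begin{prop}\label{prop-anomaly}
For each split collar $W$ there is a function $Z_W:\cE(W)\to(0,\infty)$ such that each of the families of measures $(M_f)_{f\in\cE(W)}$ in (a)--(c) below has the form
\begin{equation}\label{eq-charge}
M_f(d\xi)=Z_W(f)^{\cc}\,a(f_L,\xi)\,b(f_R,\xi)\,M_{\id}(d\xi),\qquad a,b>0 .
\end{equation}
\begin{enumerate}
\item[(a)] The law of $(f^*\Psi_i)|_{W_0}$ for a core $W_0$, with $\cc=\cc_i$.
\item[(b)] The law of $f^{-1}(\eta)$ for an IG curve $\eta$, restricted to curves in $W$ which separate, with $\cc=\cc(\kappa)$.
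\item[(c)] The law of $f^{-1}(K)$ for $K$ as in Theorem~\ref{thm-sle}, restricted to subsets of $W$ which isolate, with $\cc=\cc(\kappa)$.
\end{enumerate}
Moreover, the anomaly is consistent under shrinking the collar:
\begin{enumerate}
\item[(d)] Let $W'$ be a split collar and $g\in\cE(W')$. Suppose that the left and right holes of $g(W')$ contain $A_L$ and $A_R$ respectively. Then $Z_{W'}(f\circ g)/Z_W(f)$ is a function of $f_L$ times a function of $f_R$.
\end{enumerate}
\end{prop}

For a split collar $N$, we abbreviate $Z(N)=Z_{\phi_N(N)}(\phi_N^{-1})$. This is a function of the two fillings of $N$.

\subsection{The law of the fillings via an auxiliary curve}\label{sec-main}

Let $K$ be either an SLE trace as in Theorem~\ref{thm-sle} or an intrinsically local set. Put $\cc=\cc(\kappa)+\sum_i\cc_i$ in the first case and $\cc=\sum_i\cc_i$ in the second. For now we make no assumption on $\cc$. Fix $\eps$ and $j$, write $N=N_\eps$, $\cN=\cN_\eps$, $U=U_j$, and split $N$ by
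\[
A_L=U\setminus N,\qquad A_R=\bbH\setminus(N\cup U).
\]

\begin{prop}\label{prop-main}
Given $\cN$, the $X$-fillings of $N$ have interaction $Z(N)^{\ccL+\cc-26}$.
\end{prop}

\begin{proof}
Given $(X,K)$, sample three independent objects: a curve $\eta$ as in (L2), a Poisson point process $\Lambda$ with intensity $\mu_\Phi$, and a number $\delta$ with $\mathbb P[\delta=2^{-k}]=2^{-k}$ for $k\ge1$. Let
\[
V=\cB_{2\delta}(\eta\cup\partial\bbH)\cup\cB_\delta(\Lambda).
\]
Let $E_0$ be the event that $V$ is connected and, in the pointed case, contains $z_0$. On $E_0$ the set $V$ is a collar. We split it by letting $A_L'$ and $A_R'$ be the parts of $\bbH\setminus V$ to the left and right of $\eta$. We will reveal information in stages and keep track of the interaction.

\medskip\noindent\emph{Step 1: on $E_0$, the $\Phi$-fillings of $V$ are independent given $\cG_1=(\delta,[V,\Phi,\eta,\Lambda])$.}
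Let $\cS_L,\cS_R$ be the LQG surfaces on the two sides of $\eta$, marked by the points of $\Lambda$. By (L2), they are independent given $\delta$ and the length of $\eta$. In the pointed case we also mark $z_0$ and condition on its side. This weights one of the two surfaces by its area, so they remain independent.

The part of $V$ to the left of $\eta$ is determined by $\cS_L$ and $\delta$. Indeed, distances to $\eta\cup\partial\bbH$ can be computed without crossing $\eta$, and a ball of radius $\delta$ which meets $\eta$ already lies in $\cB_{2\delta}(\eta)$. Let $\cV_L$ be this part of $\cS_L$, viewed modulo conformal maps, and define $\cV_R$ likewise. The pair $(\cV_L,\cV_R)$ determines $E_0$, and on $E_0$ it determines the length of $\eta$ and the side of $z_0$. By Lemma~\ref{lem-rules}(i), on $E_0$ the surfaces $\cS_L,\cS_R$ are independent given $(\delta,\cV_L,\cV_R)$.

Suppose that two outcomes in $E_0$ have the same $(\cV_L,\cV_R)$. The conformal maps identifying their left parts and their right parts both preserve LQG length along $\eta$, so they agree there. By (L3) they glue to a conformal map between the two copies of $V$. Thus $(\delta,\cV_L,\cV_R)$ determines $\cG_1$, and the converse is clear. The same gluing shows that $(\delta,\cS_L,\cV_R)$ determines the left $\Phi$-filling of $V$, and $(\delta,\cV_L,\cS_R)$ determines the right one. This proves the claim.

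\medskip\noindent\emph{Step 2: on $E_0$, the $X$-fillings of $V$ have interaction $Z(V)^{\sum_i\cc_i}$ given $\cG_2=(\delta,[V,X,\eta,\Lambda])$.}
Let $f=\phi_V^{-1}$. Choose a core $W_0$ of $\phi_V(V)$ as a function of $\cG_1$, and let $\psi=(f^*\Psi)|_{W_0}$. The fields $\Psi_i$ are independent of each other and of $(\Phi,\eta,\Lambda,\delta)$. By Proposition~\ref{prop-anomaly}(a) and Lemma~\ref{lem-rules}(ii), the $\Phi$-fillings therefore have interaction $Z(V)^{\sum_i\cc_i}$ given $(\cG_1,\psi)$.

Given also the $\Phi$-fillings, the restrictions of $\Psi$ to the holes of $f(W_0)$ are independent GFFs with boundary values read from $\psi$. In the chart of $V\cup A_L'$, the law of the fields in the left holes depends only on $\cG_1$, $\psi$ and the left $\Phi$-filling. The same holds on the right. So the $X$-fillings have the same interaction as the $\Phi$-fillings. Finally, reveal $\Psi$ on the left and right parts of $V\setminus f(W_0)$, using Lemma~\ref{lem-rules}(i).

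\medskip\noindent\emph{Step 3: revealing $K$.}
Let $E_1\subset E_0$ be the event that $K\subset V$ and $K$ isolates in the split collar $V$. On $E_1$, the $X$-fillings of $V$ have interaction $Z(V)^{\cc}$ given $\cG_3=(\cG_2,\phi_V(K))$. This is Lemma~\ref{lem-rules}(ii) again. If $K$ is intrinsically local, the likelihood of $\phi_V(K)$ does not depend on the fillings, by Definition~\ref{def-local} (replace $V$ by $\ol\bbH$ off $E_0$). If $K$ is an SLE trace, the likelihood is given by Proposition~\ref{prop-anomaly}(c).

\medskip\noindent\emph{Step 4: passing from $V$ to $N$.}
On $E_1$, let $U'$ be the component of $\bbH\setminus K$ containing $A_L'$. Its closure lies in $V\cup A_L'$, and the closures of the other components lie in $V\cup A_R'$. The distance from a point to $K\cup\partial\bbH$ can be computed within its own component. Hence, given $\cG_3$, the left filling determines $[V\cup(N\cap U'),X,V]$ and the right filling determines $[V\cup(N\setminus U'),X,V]$. These two surfaces overlap in $V$, so together they determine the surface parametrized by $V\cup N$. By Lemma~\ref{lem-rules}(i), on $E_1$ the interaction is still $Z(V)^{\cc}$ given
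\[
\cG_4=(\delta,[V\cup N,X,K,\eta,\Lambda]).
\]
Now let
\[
E=E_1\cap\{V\subset N,\ U'=U\},\qquad \xi=(\delta,\phi_N(\eta),\phi_N(\Lambda)),
\]
where $\xi$ takes a cemetery value if $\eta\cup\Lambda\not\subset N$. By (L1), each of $\cG_4$ and $(\cN,\xi)$ determines $E$, and on $E$ they determine each other. On $E$ we also have $A_L\subset A_L'\subset N\cup A_L$ and $A_R\subset A_R'\subset N\cup A_R$. So, given $\cG_4$, the left fillings of $V$ and $N$ determine each other, as do the right fillings. Apply Proposition~\ref{prop-anomaly}(d) with $g=\phi_N\circ\phi_V^{-1}$ to replace $Z(V)$ by $Z(N)$. We conclude that
\begin{equation}\label{eq-posterior}
\text{on $E$, the $X$-fillings of $N$ have interaction $Z(N)^{\cc}$ given $(\cN,\xi)$.}
\end{equation}

\noindent\emph{Step 5: removing $\xi$.}
Condition on $(X,K)$. On $E$, the curve $\eta$ lies in $N$ and separates $A_L$ from $A_R$. It is an IG curve with $\cc(\gamma^2)=\ccM$, so the law of $\phi_N(\eta)$ is described by Proposition~\ref{prop-anomaly}(b). The law of $\phi_N(\Lambda)$ on $\{\Lambda\subset N\}$ is $e^{-\mu_\Phi(A_L)}e^{-\mu_\Phi(A_R)}$ times a Poisson law determined by $\cN$. Thus the hypothesis of Lemma~\ref{lem-rules}(ii) holds with $\cG=\cN$ and $w'=Z(N)^{\ccM}$. By \eqref{eq-posterior} and the converse part of that lemma, the interaction given $\cN$ is $Z(N)^{\cc-\ccM}$ on the event $\{\mathbb P[E\mid\cN]>0\}$.

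If $A_L=\emptyset$, the left filling is determined by $\cN$ and there is nothing to prove. So it remains to show that $\mathbb P[E\mid X,K]>0$ when $A_L\neq\emptyset$. Put $N'=N_{\eps/2}$. By (I4) and (L1), with positive conditional probability the following all hold:
\begin{itemize}
\item $\delta\le\eps/4$;
\item $\eta$ lies in $N'$, with $U\setminus N'$ on its left and the rest of $\bbH\setminus N'$ on its right;
\item $\Lambda\subset N'\subset\cB_\delta(\Lambda)$.
\end{itemize}
Then $V$ is connected and $N'\subset V\subset N$. Moreover $\emptyset\neq A_L'\subset U$ and $A_R'\cap U=\emptyset$. Hence $E$ occurs.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-sle} and~\ref{thm-local}]
Now $\ccL+\cc=26$, so the two $X$-fillings of $N$ are independent given $\cN_\eps$. Together with $\cN_\eps$, the left filling determines $(U_j,X)/{\sim}$, and the right filling determines $(U_k,X)/{\sim}$ for all $k\ne j$. Since $j$ is arbitrary, these surfaces are mutually independent given $\cN_\eps$. By (L1), the $\sigma$-algebras $\sigma(\cN_\eps)$ decrease as $\eps\downarrow0$. Backward martingale convergence gives independence given $\cF$.
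\end{proof}

\subsection{Examples of intrinsically local sets}\label{sec-examples}

Definition~\ref{def-local} is often immediate to check. A Brownian path from $z_0$ to $\partial\bbH$ satisfies it by conformal invariance, since $\phi_V$ is deterministic given $(X,V)$. The closed LQG metric ball grown from $z_0$ until it hits $\partial\bbH$ satisfies it by (L1). This gives \cite[Theorems 1.13 and 1.14]{AG}.

We now recall the general notion of \cite[Definitions 3.1, 3.2 and 3.17]{AG}. Let $\eta'$ be the space-filling SLE generated by a fixed linear combination of the $\Psi_i$ with central charge $\ccM$. For $r>0$, cut $\eta'$ into \textbf{cells} at the points of a Poisson process $\Pi$ with intensity $r^{-1}\mu_\Phi$. Start with the cells which touch $\partial\bbH$. Then, an independent geometric number of times, sample a point from LQG length on the boundary of the explored region in $\bbH$ and add the cell adjacent to it. All of this is done independently of $K$ given $X$. Let $M$ be the explored region. Let $\cM$ be the surface it parametrizes, decorated by $X$, $\Pi$ and the unordered cells with their curves and corner points. Then $K$ is an \textbf{LQG-IG local set} if, for every $r$, the event $\{K\subset M\}$ and the position of $K$ in $\cM$ on this event are conditionally independent of $(X,\Pi)$ given $\cM$.

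\begin{lemma}\label{lem-AG}
Every LQG-IG local set is intrinsically local.
\end{lemma}

\begin{proof}
Call a union of cells \emph{reachable} if it equals $M$ with positive probability given $(X,\Pi)$. The cells have distinct areas, so $(X,\Pi,\cM)$ determines $M$. The hypothesis therefore says that for each reachable set, the conditional law of $K$ given $X$, restricted to subsets of that set, is a function of the corresponding decorated surface.

Let $V$ be as in Definition~\ref{def-local}, and take $\Pi$ conditionally independent of everything else given $\Phi$. Let $M_r$ be the largest reachable set contained in $V$, or $\emptyset$ if there is none. The segments of $\eta'$ in an open set are locally determined by the field, being built from flow lines as in (I2) \cite[Lemma 2.4]{GMS}. So $[V,X,\Pi]$ determines the cells inside $V$, and hence $M_r$, in the chart $\phi_V$. It follows that the law of $\phi_V(K)$ given $(X,V,\Pi)$, restricted to $\{K\subset M_r\}$, is a function of $[V,X,\Pi]$. Averaging over $\Pi$ makes it a function of $[V,X]$.

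It remains to show that $\mathbb P[K\subset V,\ K\not\subset M_r]\to0$ as $r\to0$. On $\{K\subset V\}$, choose a core $V_0\supset K$ of $V$. Since $\eta'$ is continuous, all cells meeting $V_0$ lie in $V$ with probability tending to one. Their union is reachable. Indeed, the common boundary of two cells either contains an arc, which has positive LQG length, or is totally disconnected, and finitely many closed totally disconnected sets cannot disconnect $V_0$.
\end{proof}

\section{Construction of the anomaly}\label{sec-anomaly}

In this section we prove Proposition~\ref{prop-anomaly}. We treat fields in Section~\ref{sec-fields}, curves in Section~\ref{sec-curves} and traces in Section~\ref{sec-traces}. Fix a split collar $W$, a core $W_0$ and $\chi\ge0$. Let $P_f$ be the law of $\psi=(f^*\Psi)|_{W_0}$.

\subsection{Fields}\label{sec-fields}

Enlarge the disks of $B_L$ and $B_R$ slightly, to open sets $O_L$ and $O_R$ with disjoint closures. Let $\psi_L$ and $\psi_R$ be the restrictions of $\psi$ to $O_L\cap W_0$ and $O_R\cap W_0$. The enlargement can be as small as we like.

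\begin{lemma}\label{lem-field}
The laws $P_f$ are mutually absolutely continuous. Write $D_f=dP_f/dP_{\id}$. Then $D_{f_L}$ is a function of $\psi_L$, $D_{f_R}$ is a function of $\psi_R$, and there is a constant $Z_\chi(f)>0$ such that
\begin{equation}\label{eq-D}
D_f=Z_\chi(f)\,D_{f_L}D_{f_R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $O\subset W$ be relatively open, and let $O'$ be relatively open with closure in $O$. By the Markov property, $(f^*\Psi)|_O$ is a zero-boundary GFF on $O\cap\bbH$ plus an independent harmonic function which vanishes on $O\cap\partial\bbH$. Multiply this function by a cutoff equal to $1$ on $O'$ and apply the Cameron--Martin theorem. We find that on $O'$ the law of $f^*\Psi$ is equivalent to that of the zero-boundary GFF on $O\cap\bbH$. Taking $O=W$ and $O'=W_0$ gives the first claim. Taking $O$ to be a disjoint union of two sets shows that the law of $(\psi_L,\psi_R)$ is equivalent to a product measure.

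Suppose that $f$ and $g$ have the same right filling. Given $\psi_L$, the field $\Psi$ outside the loops $f(\partial O_L)$ is a GFF with boundary values read from $\psi_L$ on these loops and equal to zero on $\partial\bbH$. The map $g\circ f^{-1}$ is conformal on this whole region, and the argument of its derivative is harmonic and vanishes on $\partial\bbH$. So it carries this description to the corresponding one for $g$. Thus $P_f$ and $P_g$ have the same conditional law given $\psi_L$, which means that $dP_f/dP_g$ is a function of $\psi_L$. The symmetric statement holds on the right. This gives the second claim. It also shows that
\[
\frac{D_f}{D_{f_L}D_{f_R}}=\frac{dP_f}{dP_{f_R}}\,\frac{dP_{\id}}{dP_{f_L}}=\frac{dP_f}{dP_{f_L}}\,\frac{dP_{\id}}{dP_{f_R}}
\]
is both a function of $\psi_L$ and a function of $\psi_R$. Under a product measure such a function is a.s.\ constant.
\end{proof}

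\subsection{Curves and the exponent}\label{sec-curves}

\begin{proof}[Proof of Proposition~\ref{prop-anomaly}(a), (b) and (d)]
Let $\eta$ be an IG curve coupled with $\Psi$. Let $S_f$ be the law of $f^{-1}(\eta)$, restricted to curves in $W_0$ which separate. By (I2), $S_f$ has density $s_f(\eta)=\E[D_f\mid\eta]$ with respect to $S_{\id}$. If $\eta$ separates, then $D_{f_L}$ and $D_{f_R}$ are functions of the field in disjoint families of components of $\bbH\setminus\eta$. By (I1) they are independent given $\eta$, so \eqref{eq-D} gives
\begin{equation}\label{eq-s}
s_f=Z_\chi(f)\,s_{f_L}s_{f_R}.
\end{equation}
For each $\chi$, (I4) provides an IG curve with $S_{\id}\ne0$. Any two cores lie in a third, so \eqref{eq-s} shows that $Z_\chi(f)$ does not depend on the core. Exhausting $W$ by cores, we see that \eqref{eq-s} holds for separating curves in $W$.

Next we find how $Z_\chi$ depends on $\chi$. A pair of independent zero-boundary GFFs is invariant in law under rotations of $\R^2$. So the rotation taking $(\chi,\chi')$ to $(\sqrt{\chi^2+\chi'^2},0)$ takes the product of the laws $P_f$ for the first pair of parameters to the product for the second pair, for all $f$ at once. Comparing the constants in \eqref{eq-D} gives
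\[
Z_\chi Z_{\chi'}=Z_{\sqrt{\chi^2+\chi'^2}}\,Z_0 .
\]
Hence $\log(Z_\chi/Z_0)$ is a measurable additive function of $\chi^2$, and so is linear in $\chi^2$. Now SLE$_6$ from $\infty$ to $0$ is an IG curve with $\chi^2=1/6$, and for it $s_f\equiv1$ by (I3). By (I4) and \eqref{eq-s}, $Z_{1/\sqrt6}=1$. Therefore
\[
Z_\chi=Z_0^{\,1-6\chi^2}.
\]
With $Z_W:=Z_0$, equations \eqref{eq-D} and \eqref{eq-s} become (a) and (b).

For (d), take $\eta$ to be an $\SLE_2(-1;-1)$, so that $\cc(\kappa)=-2\neq0$. Consider the curves which lie in $g(W')$ and separate there. They have positive measure, and they also separate in $W$. On these curves, compute $s_f/(s_{f_L}s_{f_R})$ once from \eqref{eq-s} and once from (b) for $W'$. The maps $f\circ g$ and $f_L\circ g$ have the same left filling, as do $f_R\circ g$ and $g$, and symmetrically on the right. So the factors $a,b$ cancel, and we get
\[
Z_W(f)=\frac{Z_{W'}(f\circ g)\,Z_{W'}(g)}{Z_{W'}(f_L\circ g)\,Z_{W'}(f_R\circ g)} .\qedhere
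\]
\end{proof}

\subsection{Traces}\label{sec-traces}

For $\kappa\le4$ the trace determines the curve, so there is no difference between (b) and (c) for IG curves. For $\kappa\in(4,8)$ it does not \cite{MSW}. We must therefore check that the density does not depend on the point where a component is closed, or on the constant $t$ in (I1). This is the purpose of the next lemma.

\begin{lemma}\label{lem-root}
Suppose $A_R=\emptyset$ and $g\in\cE(W)$. Let $k(z)=\alpha\arg z+\beta$ with $\alpha\in\{0,2\chi\}$ and $\beta\in\R$. Then $\E[D_g(\Psi+k)]=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-field}, $D_g$ depends only on the field near $B_L$. Let $u\in C_c^\infty(\bbH)$ agree with $k$ on a neighborhood of $B_L$. Then $q=-\Delta u/2\pi$ is supported in $W_0$. Write $(\cdot,\cdot)$ for the $L^2$ pairing. By the Cameron--Martin theorem and the definition of $D_g$,
\[
\E[D_g(\Psi+k)]=\E[D_g(\Psi+u)]=\E\big[D_g(\Psi)e^{(\Psi,q)-(u,q)/2}\big]=\E\big[e^{(g^*\Psi,q)-(u,q)/2}\big].
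\]
The Gaussian variable $(g^*\Psi,q)$ has mean $-\chi(\arg g',q)$ and variance $(v\circ g,q)$, where $v$ is the Green potential of the image of the measure $q\,dz$ under $g$. We have $v=k+(u-k)\circ g^{-1}$, with the second term extended by zero over the holes. Indeed, this function is bounded, has the correct Laplacian and vanishes on $\R\setminus\{0\}$. So the variance is $(u,q)+(k\circ g-k,q)$, and the expectation above equals $e^{(\im F,q)}$, where
\[
F(z)=\frac\alpha2\log\frac{g(z)}{z}-\chi\log g'(z).
\]
This function is holomorphic on $W$ and real on $\partial\bbH$. Apply Green's formula to $\im F$ and to $u-k$, which vanishes near $B_L$. With $g'(\infty)=\lim_{z\to\infty}g(z)/z$, we obtain
\[
(\im F,q)=\frac1{2\pi}\int_\R k(x)F'(x)\,dx=\frac\alpha2\big(F(0)-F(\infty)\big)=\frac{\alpha(\alpha-2\chi)}{4}\log\frac{g'(0)}{g'(\infty)}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-anomaly}(c)]
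Either $K$ or its image under $z\mapsto-1/z$ is the trace of an IG curve $\eta$. Conjugating by this map does not change $Z_0$, since the GFF with $\chi=0$ is M\"obius invariant. (The normalization $f(1)=1$ is immaterial here, by scale invariance.) So we may assume that $K$ is the trace of $\eta$.

Write $h=f_L$. It suffices to show that $s_h(\eta)$ is a function of $K$ on the event that $K$ lies in $W_0$ and isolates. Taking the conditional expectation of \eqref{eq-s} given $K$ then gives \eqref{eq-charge}.

Let $U$ be the component containing $B_L$. By (I1), $s_h(\eta)=\E[D_h(\Psi_U+\mathfrak h_\eta)]$, where the expectation is over $\Psi_U$. If $U$ borders an arc of $\partial\bbH$, this depends only on $U$ and we are done. Otherwise $\Psi_U+\mathfrak h_\eta$ has the law of $\varphi^*\Psi'+t$, where $\Psi'$ is a zero-boundary GFF on $\bbH$ and $\varphi,t$ are as in (I1). Let $\wt U$ be the corresponding component for the curve $h(\eta)$. By covariance of the boundary values, the conditional field there has the law of $\wt\varphi^*\Psi'+t$. Here $\wt\varphi:\wt U\to\bbH$ is normalized so that $g=\wt\varphi\circ h\circ\varphi^{-1}$ belongs to $\cE(\ol\bbH\setminus\varphi(A_L))$.

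By (I2), weighting the law of the curve and the field in $W_0$ by $D_h$ gives the law of their pullbacks under $h$. Conditioning on the curve, we see that weighting $\varphi^*\Psi'+t$ by $D_h/s_h(\eta)$ gives the law of $\varphi^*g^*\Psi'+t$ on $U\cap W_0$. In other words,
\[
D_h(\varphi^*\Psi'+t)=s_h(\eta)\,D_g(\Psi'),
\]
where $D_g$ is defined using the core $\ol\bbH\setminus\varphi(B_L)$.

Now choose a conformal map $\varphi_0:U\to\bbH$ and a branch of $\arg\varphi_0'$ as functions of $U$ alone. After translating $\varphi$, the M\"obius map $\varphi_0\circ\varphi^{-1}$ has its pole at $0$ or $\infty$. Hence $-\chi\arg\varphi_0'=\mathfrak h_\eta+k\circ\varphi$ with $k$ as in Lemma~\ref{lem-root}. That lemma gives
\[
\E[D_h(\Psi_U-\chi\arg\varphi_0')]=s_h(\eta)\,\E[D_g(\Psi'+k)]=s_h(\eta).
\]
The left side depends only on $U$, as required.
\end{proof}

\section{Open problems}

Section~\ref{sec-anomaly} does not involve $\gamma$. In the unpointed case, Section~\ref{sec-main} uses the LQG disk only through (L1)--(L3). This suggests an approach to the critical case, which is left open in \cite[Problem 5.1]{AG}.

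\begin{prob}
Establish (L1)--(L3) for the critical LQG disk, and deduce Theorems~\ref{thm-sle} and~\ref{thm-local} for $\gamma=2$.
\end{prob}

Proposition~\ref{prop-main} describes the dependence between the pieces at each fixed $\eps$, whatever the total central charge.

\begin{prob}
In the setting of Theorem~\ref{thm-sle}, does this dependence survive as $\eps\to0$ whenever the total central charge differs from 26?
\end{prob}

\begin{thebibliography}{LSW03}

\bibitem[AG]{AG} M.~Ang and E.~Gwynne. Cutting $\gamma$-Liouville quantum gravity by Schramm--Loewner evolution for $\kappa\notin\{\gamma^2,16/\gamma^2\}$. arXiv:2310.11455.

\bibitem[AHS]{AHS} M.~Ang, N.~Holden and X.~Sun. Conformal welding of quantum disks. \emph{Electron. J. Probab.} 28, 2023.

\bibitem[BJ]{BJ} G.~Baverez and A.~Jego. Conformal welding and the matter--Liouville--ghost factorisation. arXiv:2502.17076.

\bibitem[Dev]{Dev} C.~Devlin VI. The coordinate change formula for the Liouville quantum gravity metric holds for all conformal maps simultaneously. arXiv:2603.04640.

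\bibitem[Dub]{Dub} J.~Dub\'edat. SLE and the free field: partition functions and couplings. \emph{J. Amer. Math. Soc.} 22, 2009.

\bibitem[DMS]{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem[DS]{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185, 2011.

\bibitem[GM]{GM} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223, 2021.

\bibitem[GMQ]{GMQ} E.~Gwynne, J.~Miller and W.~Qian. Conformal invariance of CLE$_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. \emph{Int. Math. Res. Not.}, 2021.

\bibitem[GMS]{GMS} E.~Gwynne, J.~Miller and S.~Sheffield. Harmonic functions on mated-CRT maps. \emph{Electron. J. Probab.} 24, 2019.

\bibitem[HM]{HM} L.~Hughes and J.~Miller. Equivalence of metric gluing and conformal welding in $\gamma$-Liouville quantum gravity for $\gamma\in(0,2)$. arXiv preprint, 2022.

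\bibitem[JS]{JS} P.~W.~Jones and S.~K.~Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. \emph{Ark. Mat.} 38, 2000.

\bibitem[Law]{Law} G.~F.~Lawler. \emph{Conformally invariant processes in the plane}. American Mathematical Society, 2005.

\bibitem[LSW01]{LSW01} G.~F.~Lawler, O.~Schramm and W.~Werner. Values of Brownian intersection exponents I: half-plane exponents. \emph{Acta Math.} 187, 2001.

\bibitem[LSW03]{LSW03} G.~F.~Lawler, O.~Schramm and W.~Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16, 2003.

\bibitem[MS]{MS} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem[MSW]{MSW} J.~Miller, S.~Sheffield and W.~Werner. Non-simple SLE curves are not determined by their range. \emph{J. Eur. Math. Soc.} 22, 2020.

\bibitem[RS]{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.

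\bibitem[SS]{SS} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157, 2013.

\bibitem[She]{She} S.~Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.} 44, 2016.

\bibitem[SW]{SW} S.~Sheffield and M.~Wang. Field-measure correspondence in Liouville quantum gravity almost surely commutes with all conformal maps simultaneously. arXiv:1605.06171.

\bibitem[WW]{WW} M.~Wang and H.~Wu. Level lines of Gaussian free field I: zero-boundary GFF. \emph{Stochastic Process. Appl.} 127, 2017.

\end{thebibliography}

\end{document}
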